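\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\mathrm{e}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\QL}{Q_{\mathrm{L}}}
\begin{document}
\title{Vibrational Resonance in the Morse Oscillator beyond the Separation of Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the damped Morse oscillator driven by a signal of frequency $\omega$ and a periodic force of frequency $\Omega$ and amplitude $g$. Separation of slow and fast motions predicts a single resonance of height $1/(d\omega)$, where $d$ is the damping coefficient. We treat the full equation, with estimates that hold for all $g$. Under an explicit condition on $\Omega$, the weak-signal peak is strictly higher than $1/(d\omega)$. For a small finite signal and large $\Omega$, all initial conditions lead to one steady state. For sinusoidal and square-wave forces this state has exactly one resonance when $\omega$ is below the natural frequency, and we find the leading corrections to its position and height. The nonzero limit of the response at large $g$ is established for signals of any strength, together with the rate of approach. The single resonance is not universal: at every sufficiently large $\Omega$, suitable waveforms give arbitrarily many resonances of full height in a weakly damped oscillator.
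\end{abstract}
\maketitle

\section{Introduction}

A nonlinear system can often be made more sensitive to a weak signal by adding a second input. If this input is noise the effect is stochastic resonance [\ref{r1}]. If it is a rapidly oscillating force the effect is vibrational resonance, described by Landa and McClintock [\ref{r2}] and analysed in [\ref{r3},\ref{r4}]. It has since been found in many mechanical, optical and neuronal models. The usual theoretical tool is the direct separation of slow and fast motions, which comes without an error bound (see the review [\ref{r5}]). Higher-order averaged equations have been constructed for a model of vibrational resonance [\ref{r6}] and for general rapidly driven conservative systems [\ref{r7}].

The Morse oscillator is a standard model of a molecular bond. With damping and two periodic forces it obeys
\begin{equation}
\label{morse}
 \ddot x+d\dot x+\beta\left(\e^{-x}-\e^{-2x}\right)=f\cos\omega t+g\,h(\Omega t),
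\end{equation}
where $d,\beta,\omega>0$ and $g\ge0$. The waveform $h\not\equiv0$ is piecewise continuous and $2\pi$-periodic, with zero mean. The response amplitude is $Q=(2/f)|\M[x\e^{-\ii\omega t}]|$, where $\M$ denotes the long-time mean. For $h=\cos$, Abirami, Rajasekar and Sanjuan [\ref{r8}] separated the motions, linearized the slow equation and obtained
\begin{equation}
\label{old}
 Q\approx S_0(\kappa)^{-1/2},\qquad S_0(\kappa)=(\kappa-\omega^2)^2+d^2\omega^2,
\end{equation}
with $\kappa=\beta I_0^2(g/\Omega^2)/I_0(2g/\Omega^2)$. Here $I_n$ are the modified Bessel functions. They concluded that for $\beta>\omega^2$ there is one resonance, that its height is $1/(d\omega)$, and that $Q$ tends to $\QL=1/(\omega\sqrt{\omega^2+d^2})$ for large $g$. They treated square waves in the same way and supported the results by simulation. Later work includes a numerical study of amplitude-modulated forcing [\ref{r9}], a related quantum well [\ref{r10}], and the averaged Morse potential of a molecule in a laser field [\ref{r11}].

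To our knowledge none of these three conclusions has been proved for Eq.~(\ref{morse}). Standard averaging theorems [\ref{r12}] do not suffice, because they need bounded values of $g/\Omega^2$ and bounded sets of initial conditions. As $g$ grows the restoring force turns into a train of short pulses and the relaxation rate tends to zero.

In the present paper we examine all three conclusions for the full equation. In Sec.~\ref{s2} we find the exact weak-signal response for an arbitrary waveform. We prove that the fast force always lowers the effective damping when $\Omega\ge5\max(\omega,\sqrt\beta)$, so that $1/(d\omega)$ is a strict lower bound for the peak. In Sec.~\ref{s3} we allow a finite signal and arbitrary initial conditions. We prove Eq.~(\ref{old}) with an error uniform in $g$ and $h$, show that the resonance is unique for a class of waveforms containing the sinusoid and the square wave, and determine the corrections to the peak and to $\QL$. In Sec.~\ref{s4} we construct waveforms with any prescribed minimum number of resonances, although the separation of motions predicts at most one for every waveform.

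\section{Morse oscillator with a weak signal}
\label{s2}

In this section we consider the response to first order in $f$. We write $\tau=\Omega t$, $T=2\pi/\Omega$, $\mu=g/\Omega^2$, $\gamma=d/\Omega$ and $\epsilon=\beta/\Omega^2$. For a periodic function $u(\tau)$, the mean is $\av{u}$ and the Fourier coefficients are $u_n=\av{u\e^{-\ii n\tau}}$.

\subsection{Theoretical approach}

\emph{An exact reduction.} We pass to the frame that follows the free fast motion, which is the Kramers--Henneberger frame [\ref{r11},\ref{r13}] with damping included. Let $\sigma(\tau)$ be the periodic solution of $\sigma''+\gamma\sigma'=h$ with $\min\sigma=0$, and define
\begin{equation}
\label{defs}
 Z(\mu)=\av{\e^{-\mu\sigma}},\qquad p_j=\frac{\e^{-j\mu\sigma}}{Z(j\mu)}\quad(j=1,2),\qquad
 \kappa=\beta\frac{Z^2(\mu)}{Z(2\mu)}.
\end{equation}
The substitution $x=\mu\sigma(\tau)+\ln[Z(2\mu)/Z(\mu)]+y$ turns Eq.~(\ref{morse}) into
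\begin{equation}
\label{exact}
 \ddot y+d\dot y+\kappa\left(p_1\e^{-y}-p_2\e^{-2y}\right)=f\cos\omega t .
\end{equation}
The functions $p_j$ are positive with mean one, however large $g$ is. For $h=\cos$ we have $\kappa=\beta I_0^2(\tilde\mu)/I_0(2\tilde\mu)$ with $\tilde\mu=\mu/\sqrt{1+\gamma^2}$.

Since $\ln Z$ is strictly convex,
\begin{equation}
\label{mono}
 \frac{\kappa'(\mu)}{\kappa(\mu)}=2\left[(\ln Z)'(\mu)-(\ln Z)'(2\mu)\right]<0\qquad(\mu>0).
\end{equation}
Also $\kappa(0)=\beta$, $\kappa'(0)=0$ and $\kappa''(0)=-2\beta(\av{\sigma^2}-\av{\sigma}^2)<0$. Thus Eq.~(\ref{old}) gives at most one resonance for any waveform.

If $h\ne0$ almost everywhere, then $\kappa\to0$ as $g\to\infty$. To see this, let $m_a$ be the fraction of the period on which $\sigma\le a$. Because $\sigma'=\sigma''=0$ almost everywhere on the set $\sigma=0$, we have $m_a\to0$ as $a\to0$. The Schwarz inequality gives $Z(\mu)\le[m_aZ(2\mu)]^{1/2}+\e^{-\mu a}$, while $Z(2\mu)\ge m_{a/2}\e^{-\mu a}$. Hence $\lim\kappa\le\beta m_a$ for all $a>0$.

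\emph{The periodic state.} Set $f=0$, take any $T$-periodic solution, and put $u=\e^{-x}$. Averaging Eq.~(\ref{morse}) gives $\av{u}=\av{u^2}$. Small perturbations obey
\begin{equation}
\label{hill}
 \ddot\xi+d\dot\xi+k\xi=0,\qquad k=\beta(2u^2-u).
\end{equation}
The inequalities $(u-1)^2\ge0$ and $5u^2-4u+1>0$ give $|2u^2-u|\le1+3(u^2-u)$. Also $|2u^2-u|\le2u^2+u$. Therefore
\begin{equation}
\label{kbound}
 k_0=\beta\av{u}>0,\qquad |k_n|\le\av{|k|}\le\min(\beta,3k_0)
\end{equation}
for every amplitude and waveform.

Next, $\av{|u-u^2|}=2\av{\max(u-u^2,0)}\le1/2$. Equation (\ref{exact}) then gives $|y_n|\le\epsilon/(2n^2)$ for $n\ne0$, so $\max y-\min y\le\pi^2\epsilon/3$. Since $k_0/\kappa=\av{p_1\e^{-y}}=\av{p_2\e^{-2y}}$, there are times $t_1,t_2$ with $\ln(\kappa/k_0)=y(t_1)=2y(t_2)$. This common value equals $2[y(t_1)-y(t_2)]$, whence
\begin{equation}
\label{k0}
 |\ln(k_0/\kappa)|\le2\pi^2\epsilon/3 .
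\end{equation}
It follows that $y$, and by Eq.~(\ref{exact}) also $\dot y$, is bounded independently of $g$.

Suppose that $\Omega\ge\pi\sqrt\beta$, that is, $\beta T^2\le4$. Lyapunov's inequality [\ref{r14}] states that if a nontrivial solution of $\ddot\zeta+a(t)\zeta=0$, with $a$ continuous, vanishes at both ends of an interval of length $T$, then $T\int\max(a,0)\,dt>4$ on that interval. Applied to $\zeta=\e^{dt/2}\xi$ and $a=k-d^2/4$, together with Eq.~(\ref{kbound}), it shows that a real Floquet solution of Eq.~(\ref{hill}) has no zeros. For such a solution $r=\dot\xi/\xi$ is periodic and $\av{r^2}+d\av{r}+k_0=0$, so its multiplier $\e^{T\av{r}}$ lies in $(0,1)$. Nonreal multipliers have modulus $\e^{-dT/2}$.

Every $T$-periodic solution is thus nondegenerate and asymptotically stable. By the implicit function theorem and the bounds on $y$ and $\dot y$, the number of these solutions does not depend on $g$. At $g=0$ dissipation leaves only $x=0$, so the number is one. Uniqueness and stability have been obtained for Duffing-type equations from assumed bounds on the stiffness [\ref{r15},\ref{r16}]. Here the stiffness $k$ is unbounded as a function of $x$, and Eq.~(\ref{kbound}) takes the place of such an assumption.

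\emph{The linear response.} For the rest of this section we assume
\begin{equation}
\label{cond}
 \Omega\ge5\max\left(\omega,\sqrt\beta\right).
\end{equation}
Put $\omega_n=\omega+n\Omega$ and $\Lambda_n=\omega_n^2-\ii d\omega_n$. Sums over $n$ and $m$ run over the nonzero integers. The sum $s=\sum\omega_n^{-2}$ increases with $\omega$, so
\[
 s\Omega^2\le\frac{\pi^2}{\sin^2(\pi/5)}-25<3.6,\qquad \rho=\beta s\le3.6\,\epsilon\le0.144 .
\]
If Eq.~(\ref{hill}) is driven by $\e^{\ii\omega t}$, its steady solution is $\e^{\ii\omega t}(1+\sum v_n\e^{\ii n\tau})/D$, where
\begin{subequations}
\label{side}
\begin{eqnarray}
 \Lambda_nv_n&=&k_n+\sum_mk_{n-m}v_m\qquad(n\ne0),\\
 D(\omega)&=&k_0-\omega^2+\ii d\omega+\sum_nk_{-n}v_n .
\end{eqnarray}
\end{subequations}
By Eq.~(\ref{kbound}), Eq.~(\ref{side}a) is a contraction on summable sequences, and
\begin{equation}
\label{vbound}
 \|v\|=\Big(\sum|v_n|^2\Big)^{1/2}\le\sum|v_n|\le\frac{s\av{|k|}}{1-\rho}\le4.21\,\epsilon .
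\end{equation}
Writing $D=K-\omega^2+\ii\eta d\omega$ with real $K$ and $\eta$, the weak-signal response amplitude is exactly
\begin{equation}
\label{Q0}
 Q_0=\frac1{|D|}=\left[(K-\omega^2)^2+\eta^2d^2\omega^2\right]^{-1/2}.
\end{equation}

To find the sign of $\eta-1$, multiply the complex conjugate of Eq.~(\ref{side}a) by $v_n$, sum, and take the imaginary part. The matrix $k_{n-m}$ is Hermitian, so
\begin{equation}
\label{J}
 \eta=1+\frac{J(\omega)}{\omega},\qquad J(\omega)=\sum\omega_n|v_n|^2 .
\end{equation}
This is a balance of Manley--Rowe type [\ref{r17}]: upper sidebands add damping and lower sidebands remove it. We now vary the signal frequency from $0$ to $\omega$ at fixed $k$, and denote the derivative by a prime. At zero frequency $v_{-n}=\bar v_n$, so $J(0)=0$. Differentiation of Eq.~(\ref{side}a) gives
\[
 v_n'=-\frac{\Lambda_n'}{\Lambda_n}v_n+\frac1{\Lambda_n}\sum_mk_{n-m}v_m' .
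\]
Since $|\Lambda_n'/\Lambda_n|\le2/|\omega_n|$, we get $\sum|v_n'|\le2\sqrt s\,\|v\|/(1-\rho)$. Using ${\rm Re}(\omega_n\Lambda_n'/\Lambda_n)=(2\omega_n^2+d^2)/(\omega_n^2+d^2)$ we obtain
\begin{equation}
\label{Jp}
 \left|J'+\sum\frac{3\omega_n^2+d^2}{\omega_n^2+d^2}|v_n|^2\right|
 \le2\beta\sum_m|v_m'|\sum_n\frac{|v_n|}{|\omega_n|}\le\frac{4\rho}{1-\rho}\|v\|^2 .
\end{equation}
The last coefficient is below $0.68$. Hence $-3.68\|v\|^2\le J'\le-0.32\|v\|^2$.

\subsection{Analysis of the resonance}

These estimates give the following results, for every $d>0$.
\begin{itemize}
\item
For $\Omega\ge\pi\sqrt\beta$, any waveform and any $g$, Eq.~(\ref{morse}) with $f=0$ has exactly one $T$-periodic solution, and it is asymptotically stable.
\item
Under the condition (\ref{cond}), for any waveform and any $g>0$,
\begin{equation}
\label{main1}
 |K-\kappa|\le25\,\epsilon\kappa,\qquad 1-70\,\epsilon^2\le\eta<1 .
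\end{equation}
Indeed, Eq.~(\ref{k0}) gives $|k_0-\kappa|\le7.6\,\epsilon\kappa$, and Eqs.~(\ref{kbound}) and (\ref{vbound}) give $|K-k_0|\le12.7\,\epsilon k_0\le16.6\,\epsilon\kappa$. The bounds on $\eta$ follow by integrating $J'$. The upper one is strict because $v=0$ would make $k$ constant, hence $u\equiv1$ and $g=0$.
\item
Suppose also that $\beta>\omega^2$ and $h\ne0$ almost everywhere. Then $K$ varies continuously from $\beta$ at $g=0$ to $0$ as $g\to\infty$, and so passes through $\omega^2$. Since also $v\to0$, we have $Q_0\to\QL<1/(d\omega)$. Therefore $Q_0$ attains its maximum, and
\begin{equation}
\label{peak0}
 \frac1{d\omega}<\max_gQ_0\le\frac1{d\omega\,(1-70\beta^2/\Omega^4)} .
\end{equation}
For the values $d=0.5$, $\omega=1$, $\beta=2$ and $\Omega=10$ used in [\ref{r8}], the weak-signal peak lies strictly between $2$ and $2.06$ for every such waveform.
\end{itemize}

\section{Morse oscillator with a finite signal}
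\label{s3}

In this section we keep the full dependence on $f$. Unless stated otherwise, constants depend only on $d$, $\beta$ and $\omega$. We write $F(y)=\e^{-y}-\e^{-2y}$.

\subsection{Theoretical approach}

To count maxima we need derivatives with respect to $g$, which we shall get from Cauchy's inequalities. We therefore allow complex data in Eq.~(\ref{exact}), subject to
\begin{equation}
\label{data}
 |\kappa|\le2\beta,\qquad\av{p_j}=1,\qquad\av{|p_j|}\le2 .
\end{equation}

\emph{Expansion of $D$.} For $f=0$ write the periodic solution as $y=c+\tilde y$ with $\av{\tilde y}=0$. Then
\[
 \e^{-c}=\frac{\av{p_1\e^{-\tilde y}}}{\av{p_2\e^{-2\tilde y}}},\qquad
 \tilde y_n=\frac{\kappa\,(p_1\e^{-y}-p_2\e^{-2y})_n}{n^2\Omega^2-\ii dn\Omega}.
\]
For large $\Omega$ this is a contraction on $\max|\tilde y|\le1/20$, with solution $\tilde y=O(|\kappa|/\Omega^2)$. Put $q=2p_2-p_1$ and $\nu=p_1-p_2$. The stiffness $k=\kappa(2p_2\e^{-2y}-p_1\e^{-y})$ satisfies $\av{|k-\kappa q|}=O(|\kappa|^2/\Omega^2)$ and
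\[
 k_0=\kappa\frac{\av{p_1\e^{-\tilde y}}^2}{\av{p_2\e^{-2\tilde y}}}
 =\kappa\left(1-2\av{\nu\tilde y}\right)+O(|\kappa|^3/\Omega^4).
\]
Inserting the first iterates $\tilde y_n\simeq\kappa\nu_n/(n\Omega)^2$ and $v_n\simeq\kappa q_n/(n\Omega)^2$, whose summed errors are $O(|\kappa|/\Omega^3)$, we find
\begin{equation}
\label{Dexp}
 D=\kappa-\omega^2+\ii d\omega+\frac{\kappa^2P}{\Omega^2}+O\!\left(\frac{|\kappa|^2}{\Omega^3}\right),\qquad
 P=\sum\frac{q_nq_{-n}-2\nu_n\nu_{-n}}{n^2}.
\end{equation}
Being built from uniform contractions, $D$ is analytic in $\kappa$, and in $p_1,p_2$ with respect to the norm $\av{|\cdot|}$. It is continuous in $d$, and Eq.~(\ref{Dexp}) is uniform for bounded $d\ge0$.

\emph{The steady state.} Now fix $d>0$, let $p_j$ be continuous, and confine $\kappa\ne0$ to a narrow sector about the positive axis. Then $|\kappa-\omega^2\pm\ii d\omega|\ge d\omega/2$. The roots of $\lambda^2+d\lambda+\kappa=0$ satisfy $|\lambda_{1,2}|\le-C\,{\rm Re}\,\lambda_{1,2}$ and ${\rm Re}\,\lambda_2\le-d/2$; for small $\kappa$ this follows from $\lambda_1\simeq-\kappa/d$. The causal Green function $G$ is the convolution of $\e^{\lambda_1t}$ and $\e^{\lambda_2t}$. Since $\kappa=\lambda_1\lambda_2$, $\dot G=\e^{\lambda_2t}+\lambda_1G$ and $\ddot G=-d\dot G-\kappa G$,
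\begin{equation}
\label{green}
 \int_0^\infty\left(|\kappa G|+|\dot G|+|\ddot G|\right)dt\le C,
\end{equation}
uniformly as $\kappa\to0$. Bounded solutions of Eq.~(\ref{exact}) satisfy
\begin{subequations}
\label{fix}
\begin{eqnarray}
 y&=&fG*\cos\omega t-\kappa\,G*R(y),\\
 R(y)&=&F(y)-y+(p_1-1)\e^{-y}-(p_2-1)\e^{-2y}.
\end{eqnarray}
\end{subequations}
We solve this among almost periodic functions with almost periodic derivative, in the norm $\sup|y|+\sup|\dot y|$. Write $p_j-1=\dot\Pi$, where $\Pi$ is periodic and $|\Pi|\le3T$. Integration by parts gives, for any such function $\phi$,
\begin{eqnarray*}
 G*(\dot\Pi\phi)&=&\dot G*(\Pi\phi)-G*(\Pi\dot\phi),\\
 \dot G*(\dot\Pi\phi)&=&\Pi\phi+\ddot G*(\Pi\phi)-\dot G*(\Pi\dot\phi).
\end{eqnarray*}
By Eq.~(\ref{green}) the map $\phi\mapsto\kappa G*[(p_j-1)\phi]$ has norm $O(1/\Omega)$. Also $F(y)-y=O(y^2)$. Thus Eq.~(\ref{fix}) is a contraction on a small fixed ball, for all complex $f$ in a fixed disc and all large $\Omega$. Its solution is analytic in $f$ and in the data. It differs by $O(1/\Omega)$ from the solution $Y$ for $p_1=p_2=1$, which obeys the slow equation $\ddot Y+d\dot Y+\kappa F(Y)=f\cos\omega t$. At $f=0$ it is the periodic solution used in Eq.~(\ref{Dexp}).

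The linearization of Eq.~(\ref{fix}) at $f=0$ preserves functions of the form $\e^{\ii j\omega t}$ times a $T$-periodic function. By induction, the coefficient of $f^l$ in $y$ is a sum of such functions with $j=-l,-l+2,\dots,l$. For $\Omega>3\omega$ the terms $l=0$ and $l=2$ do not contain the frequencies $\pm\omega$. Hence $\chi_\pm=(2/f)\M[y\e^{\mp\ii\omega t}]$ is analytic in $f$, has no term linear in $f$, and equals $1/D(\pm\omega)$ at $f=0$. We put $S=1/(\chi_+\chi_-)$, which is $Q^{-2}$ for real data. Equation (\ref{exact}) gives
\[
 (\kappa-\omega^2\pm\ii d\omega)\chi_\pm=1-\frac{2\kappa}{f}\M\left[R(y)\e^{\mp\ii\omega t}\right].
\]
The mean on the right vanishes at $f=0$. Another integration by parts shows that it is within $O(1/\Omega)$ of its value for the slow equation, which is $O(f^2)$. By the Schwarz lemma, $S$ differs from its slow counterpart by $O(|\kappa|/\Omega)$ on the whole disc. Cauchy's inequalities in $f$ now give
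\begin{equation}
\label{S}
 S=D(\omega)D(-\omega)+f^2\left[S_2(\kappa)+O\!\left(|\kappa|\,(|f|+\Omega^{-1})\right)\right],
\end{equation}
where $S_2=O(|\kappa|)$ is the coefficient of $f^2$ for the slow equation.

We compute $S_2$ by the usual expansion in harmonics [\ref{r18}], which converges here. We have $F(Y)=Y-\frac32Y^2+\frac76Y^3+\cdots$. Put $D_l=\kappa-l^2\omega^2+\ii ld\omega$. If the first harmonic of $Y$ has complex amplitude $\alpha$, then to second order the mean of $Y$ is $3|\alpha|^2/4$ and the second harmonic has amplitude $3\kappa\alpha^2/(4D_2)$. The balance at frequency $\omega$ reads $\alpha(D_1-W|\alpha|^2)=f+O(f^5)$, so for real $\kappa$
\begin{equation}
\label{S2}
 S_2=-2\,{\rm Re}\frac{W}{D_1},\qquad W=\frac{11\kappa}8+\frac{9\kappa^2}{8D_2}.
\end{equation}

\emph{Attraction of all orbits.} Let $Y_{\rm L}=f\QL\cos(\omega t+\Phi)$ be the steady solution of $\ddot Y+d\dot Y=f\cos\omega t$. Subtracting $Y_{\rm L}$ and a constant from $y$ leads to an equation of the form
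\begin{equation}
\label{z}
 \ddot z+d\dot z+\kappa\left(a_1\e^{-z}-a_2\e^{-2z}\right)=0,\qquad a_j(t)>0,
\end{equation}
with a possibly rescaled $\kappa$. The last term equals $\beta(u-u^2)$, so it is at most $\beta/4$. Fix $T_0>0$ and $c_0\ge1$. Assume that $0<\kappa\le\beta$, that $T\le T_0$, and that the mean of $a_j$ over each interval of length $T$ lies in $[1/c_0,c_0]$. Assume also that
\begin{equation}
\label{hyp}
 a_j=1+\alpha_j+\dot b_j,\qquad|\alpha_j|\le\delta,\qquad\sqrt\kappa\,|b_j|\le\delta,
\end{equation}
with $\alpha_j$ and $b_j$ almost periodic. We claim that if $\delta$ is small enough, depending only on $d,\beta,T_0,c_0$, then \emph{every solution converges exponentially to one almost periodic solution, whose supremum norm tends to zero with $\delta$.} The proof has four steps.

(i) From $\ddot z+d\dot z\ge-\beta/4$, the function $z$ is bounded below on bounded time intervals. So solutions exist for all later times, and eventually $\dot z\ge-V$ with $V=1+\beta/(4d)$. Define $z_1$ by $\e^{z_1}=2c_0^2\e^{2VT_0}$, and suppose that $z\le-z_1$ for all large $t$. Divide time into consecutive intervals $\Gamma_l$ of length $T$. For $t\in\Gamma_l$ and $t'\in\Gamma_{l+1}$ we have $\e^{-z(t)}\ge\e^{-2VT_0}\e^{-z(t')}$. Hence
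\[
 \int_{\Gamma_l}a_2\e^{-2z}dt\ge2c_0T\max_{\Gamma_{l+1}}\e^{-z}\ge2\int_{\Gamma_{l+1}}a_1\e^{-z}dt .
\]
The left side is also at least $T/c_0$. Summing over $l$ in Eq.~(\ref{z}) gives $\dot z+dz\to\infty$, which contradicts $z\le-z_1$. Thus $z>-z_1$ at arbitrarily late times.

(ii) Put $B=b_1\e^{-z}-b_2\e^{-2z}$, $E=\alpha_1\e^{-z}-\alpha_2\e^{-2z}$ and $w=\dot z+\kappa B$. Then
\begin{subequations}
\label{sys}
\begin{eqnarray}
 &&\dot z=w-\kappa B,\qquad\dot w=-dw-\kappa F(z)+d\kappa B+H,\\
 &&H=-\kappa E+\kappa(w-\kappa B)\,\partial_zB .
\end{eqnarray}
\end{subequations}
We use the standard Lyapunov function of a Li\'enard equation, $L=\frac12w^2+\frac12(w+dz)^2+\kappa(1-\e^{-z})^2$. Its derivative is
\[
 \dot L=-dw^2-d\kappa zF+d\kappa Bw+(2w+dz)H-2\kappa^2FB .
\]
On a fixed half-plane $z\ge-z_2$, the functions $\sqrt\kappa B$ and $E$ and their first two $z$-derivatives are at most $C\delta\e^{-z}$ in modulus. So $|H|\le C\delta\e^{-z}(\kappa+\sqrt\kappa|w|)$. Since $(1+|z|)\e^{-z}$ is bounded there, the last three terms of $\dot L$ are at most $C\delta[w^2+\kappa(1+|z|)\e^{-z}]$. For small $\delta$,
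\begin{equation}
\label{Ldot}
 \dot L\le-\frac d2w^2-\kappa\e^{-z}\left[dz(1-\e^{-z})-C\delta(1+|z|)\right].
\end{equation}
Given $0<r<1$, the ratio $z(1-\e^{-z})/(1+|z|)$ has a positive lower bound on $|z|\ge r$. Hence for small $\delta$ the right side of Eq.~(\ref{Ldot}) is negative on the half-plane outside the square $|z|,|w|<r$. The sublevel sets of $L$ are compact. Therefore an orbit that stays in the half-plane is eventually confined to $|z|+|w|\le Cr$.

(iii) By step (i), either $z>-z_1$ from some time on, or the orbit reaches $z=-z_1$ with $-V\le\dot z\le0$. At such a point $L\le L_0$, where $L_0$ can be chosen independent of $\kappa$ and of $\delta\le1$, and larger than $L$ on the square $|z|,|w|\le1$. Since $L\ge d^2z^2/4$, we can fix $z_2>z_1$ so that $L\le L_0$ implies $|z|<z_2$. The set $L\le L_0$ is then forward invariant by Eq.~(\ref{Ldot}). In both cases step (ii) applies.

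(iv) In the region $|z|+|w|\le Cr$, Eq.~(\ref{sys}) gives $\dot w=-dw+O(\sqrt\kappa)$, so eventually $|w|\le C\sqrt\kappa$. The difference $(\xi,\zeta)$ of two orbits $(z,w)$ then satisfies
\[
 \dot\xi=\zeta+O\!\left(\delta\sqrt\kappa|\xi|\right),\qquad
 \dot\zeta+d\dot\xi=-\kappa\xi+O\!\left((\delta+r)\kappa|\xi|+\delta\sqrt\kappa|\zeta|\right).
\]
The function $\frac12\zeta^2+\frac12(\zeta+d\xi)^2+\kappa\xi^2$ has derivative $-[d+O(\delta+r)](\zeta^2+\kappa\xi^2)$. It decays exponentially when $r$ and $\delta$ are small. Finally, consider the state at time $t$ of the orbit started from $z=w=0$ at time $t-l$. It is almost periodic in $t$, by continuous dependence on the coefficients. By the decay just shown it converges uniformly as $l\to\infty$. The limit is an almost periodic solution with $|z|\le Cr$, which proves the claim.

\subsection{Analysis of the resonance}

We call $h$ \emph{regular} if $\sigma$ at $\gamma=0$ attains its minimum at only one point of the period, and $h$ is continuous and positive near that point. Both $\cos\tau$ and ${\rm sgn}(\cos\tau)$ are regular. The results are as follows.

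\begin{itemize}
\item
\emph{There are constants $f_0,\Omega_0,C>0$ such that for $0<f\le f_0$, $\Omega\ge\Omega_0$, every waveform and every $g\ge0$, all solutions of Eq.~(\ref{morse}) converge to one almost periodic solution, and}
\begin{equation}
\label{unif}
 \left|Q-S_0(\kappa)^{-1/2}\right|\le C\kappa\left(f^2+\Omega^{-2}\right).
\end{equation}
In particular the bond never dissociates. To prove this take $z=y-Y_{\rm L}$ and $a_j=p_j\e^{-jY_{\rm L}}$. With $p_j-1=\dot\Pi$, choose $b_j=\Pi\e^{-jY_{\rm L}}$ and $\alpha_j=\e^{-jY_{\rm L}}-1+j\dot Y_{\rm L}b_j$. Then Eq.~(\ref{hyp}) holds with $\delta=O(f+1/\Omega)$, so all orbits approach the solution of Eq.~(\ref{fix}). The bound follows from Eqs.~(\ref{Dexp}) and (\ref{S}).

\item
\emph{Let $h$ be regular and $\beta>\omega^2$. For all sufficiently small $f$ and large $\Omega$, with thresholds that may depend on $h$, the response $Q$ has exactly one local maximum in $0<g<\infty$, and it is the global maximum.}

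As $\gamma\to0$, $\sigma$ and $\sigma'$ converge uniformly and $\sigma''-h=-\gamma\sigma'\to0$. So for small $\gamma$ there is a single minimum $\tau_\gamma$, and $\sigma$ is at least a fixed multiple of the squared distance from it. Laplace's method gives
\begin{equation}
\label{lap}
 Z\sim\left[2\pi h(\tau_\gamma)\mu\right]^{-1/2},\qquad\kappa\sim\beta\left[\pi h(\tau_\gamma)\mu\right]^{-1/2}
\end{equation}
as $|\mu|\to\infty$, uniformly for small $\gamma$ and $|\arg\mu|\le\pi/4$. Note that $\av{|p_j|}=Z(j\,{\rm Re}\,\mu)/|Z(j\mu)|$. By Eq.~(\ref{lap}) for large $\mu$, and by continuity for bounded $\mu$, there is $r_0>0$ with the following property. On the disc of radius $r_0(1+\mu)$ about any $\mu\ge0$, the data satisfy Eq.~(\ref{data}), $\kappa$ stays in the sector, and $|\kappa|\le2\kappa(\mu)$. Equations (\ref{Dexp}) and (\ref{S}) and Cauchy's inequalities then give
\begin{equation}
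\label{deriv}
 \left|\partial_\mu^l\left[S-S_0(\kappa)\right]\right|\le\frac{C\kappa\,(f^2+\Omega^{-2})}{(1+\mu)^l},\qquad l=0,1,2 .
\end{equation}
Equation (\ref{lap}) also gives $\kappa'\sim-\kappa/(2\mu)$. Hence $\partial_\mu S_0\ge\omega^2\kappa/(4\mu)$ beyond some fixed $\mu_1$, and $\partial_\mu S>0$ there by Eq.~(\ref{deriv}).

On $[0,\mu_1]$, $S$ converges with two derivatives to $S_0(\kappa)$ taken at $\gamma=0$. By Eq.~(\ref{mono}) this limit has only two critical points. One is $\mu=0$, where the second derivative is $2(\beta-\omega^2)\kappa''(0)<0$. The other is the root $\mu_*$ of $\kappa=\omega^2$, where it is $2\kappa'^2>0$. So $S$ has exactly one local minimum in $\mu>0$. It tends to $\mu_*$ and is the global minimum.

\item
\emph{At this resonance, with $\Delta=9\omega^2+4d^2$ and with $P$ and $q$ evaluated at $\mu_*$ and $\gamma=0$,}
\begin{subequations}
\label{corr}
\begin{eqnarray}
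 \kappa&=&\omega^2-\frac{\omega^4P}{\Omega^2}
 +f^2\left[\frac{18\omega^2+11d^2}{2d^2\Delta}-\frac{18(3\omega^2+d^2)}{\Delta^2}\right]\nonumber\\
 &&{}+o\!\left(f^2+\Omega^{-2}\right),\\
 d\omega\,Q_{\max}&=&1+\frac{3\omega^4}{\Omega^4}\sum\frac{|q_n|^2}{n^4}-\frac{9f^2}{4d^2\Delta}+o\!\left(f^2+\Omega^{-4}\right).
\end{eqnarray}
\end{subequations}
Near $\mu_*$ we may use $\kappa$ as the variable. By Eqs.~(\ref{Dexp}) and (\ref{S}), whose remainders are analytic, the condition $\partial_\kappa S=0$ reads
\[
 2(\kappa-\omega^2)+2\omega^4P/\Omega^2+f^2S_2'(\omega^2)=o(f^2+\Omega^{-2}).
\]
From Eq.~(\ref{S2}), $-\frac12S_2'(\omega^2)={\rm Re}\,W/(d\omega)^2+{\rm Im}\,W'/(d\omega)$, which gives Eq.~(\ref{corr}a).

For the height first let $f=0$. The minimum of $|D|^2$ lies between the values of $\eta^2d^2\omega^2$ at the minimizer and at a root of $K=\omega^2$. Both points tend to $\mu_*$. Equation (\ref{Jp}) gives $J'=-[3+o(1)]\|v\|^2$, and $v_n\simeq\kappa q_n/(n\Omega)^2$ gives the $\Omega^{-4}$ term. By Eq.~(\ref{S}) a finite signal raises the minimum of $S$ by $f^2[S_2(\omega^2)+o(1)]$, and $S_2(\omega^2)=9\omega^2/(2\Delta)$. This proves Eq.~(\ref{corr}b). The peak therefore changes from above $1/(d\omega)$ to below it when $f$ is of order $\Omega^{-2}$.

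As an illustration take $h=\cos$, $d=0.5$, $\omega=1$, $\beta=2$, $f=0.1$ and $\Omega=10$. Reference [\ref{r8}] reports the resonance at $g=176$ from Eq.~(\ref{old}) and at $g=173$ from simulation. The Bessel series give $\mu_*\approx1.763$, $\kappa'(\mu_*)\approx-0.376$ and $P\approx2.25$. Equation (\ref{corr}a) without its remainder then gives $\kappa\approx1.013$ and $g\approx173$. We have not estimated the remainder at these values.

\item
\emph{Let $f$ and $\Omega$ be any positive numbers with $\omega/\Omega$ not an integer, and let $h\ne0$ almost everywhere. For all sufficiently large $g$ every solution converges to one almost periodic solution, and $Q=\QL+O(\kappa)$. If $\omega/\Omega$ is irrational then, with $A=f\QL$,}
\begin{equation}
\label{tail}
 Q=\QL+\omega^2\QL^3\,\Theta\,\kappa+o(\kappa),\qquad
 \Theta=\frac{2I_0^2(A)}{A\,I_0(2A)}\left[\frac{I_1(2A)}{I_0(2A)}-\frac{I_1(A)}{I_0(A)}\right]>0 .
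\end{equation}
Here the constants may depend on $f$ and $\Omega$. For $h=\cos$ we have $\kappa\sim\beta(\pi\tilde\mu)^{-1/2}$, so Eq.~(\ref{tail}) describes an approach from above like $g^{-1/2}$.

For the proof put $m_j=\M[p_j\e^{-jY_{\rm L}}]$, which lies between $\e^{-jA}$ and $\e^{jA}$, and $y=Y_{\rm L}+\ln(m_2/m_1)+z$. We obtain Eq.~(\ref{z}) with $a_j=p_j\e^{-jY_{\rm L}}/m_j$, $c_0=\e^{4A}$, and $\tilde\kappa=\kappa m_1^2/m_2$ in place of $\kappa$. For $\ell=lT$ the decomposition in Eq.~(\ref{hyp}) holds with
\[
 \alpha_j=\frac1\ell\int_0^\ell a_j(t+t')\,dt'-1,\qquad
 b_j=-\int_0^\ell\left(1-\frac{t'}\ell\right)a_j(t+t')\,dt' .
\]
The averages of $\e^{-jY_{\rm L}}$ over the points $t,t+T,\dots,t+(l-1)T$ converge uniformly in $t$ to a $T$-periodic function, as holds for any continuous function along a rotation of the circle. Because $p_j>0$ and $\av{p_j}=1$, it follows that $\alpha_j\to0$ as $l\to\infty$, uniformly in $t$ and $g$. Fix $l$ so that $|\alpha_j|\le\delta$. Since $|b_j|\le c_0\ell$ and $\tilde\kappa\to0$, Eq.~(\ref{hyp}) holds for large $g$. This gives global attraction, and $\sup|z|\to0$ on the attracting solution.

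The component of Eq.~(\ref{z}) at frequency $\omega$ is now
\[
 (-\omega^2+\ii d\omega)\,\M[z\e^{-\ii\omega t}]=-\tilde\kappa\,\M[(a_1-a_2)\e^{-\ii\omega t}]+o(\kappa),
\]
which is $O(\kappa)$. The term $\mu\sigma$ has no component at this frequency. For irrational $\omega/\Omega$ the means factorize, so $m_j=I_0(jA)$ and $\M[a_j\e^{-\ii\omega t}]=-\e^{\ii\Phi}I_1(jA)/I_0(jA)$. The complex amplitude of $x$ is therefore $A\e^{\ii\Phi}[1+\kappa\Theta/(\omega^2-\ii d\omega)]+o(\kappa)$, which gives Eq.~(\ref{tail}). Finally $\Theta>0$ because $\ln I_0$ is strictly convex.
\end{itemize}

\section{Multiple resonance with other waveforms}
\label{s4}

In this section we show that a large frequency ratio alone does not guarantee a single resonance. The idea is to give $\sigma$ an almost flat minimum. Then $\kappa$ hardly changes over long ranges of $g$, and the term containing $P$ in Eq.~(\ref{Dexp}) decides the sign of $K-\omega^2$.

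Let $\beta>\omega^2$ and take $d=0$ for the moment. To a measurable function $0\le\psi(\tau)\le1$ with $\av\psi>0$ we assign the data $\kappa=\beta\av\psi^2/\av{\psi^2}$ and $p_j=\psi^j/\av{\psi^j}$. Equation (\ref{defs}) is the case $\psi=\e^{-\mu\sigma}$. For large $\Omega$ the construction leading to Eq.~(\ref{Dexp}) defines $K[\psi]=\omega^2+{\rm Re}\,D$. By dominated convergence it is continuous under pointwise convergence of $\psi$.

Let $\psi_0$ be $1$ on the arc $|\tau|\le\pi m$ and $0$ on the rest of the period. Then $K[\psi_0]=\beta m+O(\Omega^{-2})$. For large $\Omega$ we can therefore choose $m$ near $\omega^2/\beta<1$ so that $K[\psi_0]=\omega^2$.

Consider $\psi=\psi_0\e^{-a\varphi}$, where $\varphi\ge0$ is continuous, nonzero and supported in the arc. At $a=0$ we have $p_1=p_2=p=\psi_0/m$, and
\[
 \partial_a\kappa=0,\qquad\partial_ap_j=-jp\left(\varphi-\av{p\varphi}\right),\qquad
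 \partial_aP=-6\left\langle Up\left(\varphi-\av{p\varphi}\right)\right\rangle ,
\]
where $U$ is a periodic solution of $U''=1-p$. On the arc $U$ equals a constant minus $(1-m)\tau^2/(2m)$. The remainder in Eq.~(\ref{Dexp}) is analytic on the set (\ref{data}), and $\av{|\partial_ap_j|}\le4\av\varphi/m$. Cauchy's inequality therefore gives
\begin{equation}
\label{var}
 \left.\partial_aK\right|_{a=0}=\frac{3\beta^2(1-m)}{\Omega^2}
 \left\langle\varphi\left(\tau^2-\frac{\pi^2m^2}3\right)\right\rangle+O\!\left(\frac{\av\varphi}{\Omega^3}\right).
\end{equation}
For $\Omega$ above a threshold that does not depend on $\varphi$, this is positive whenever $\varphi$ is supported in $0.9\pi m<\tau<\pi m$. It is negative whenever $\varphi$ is supported in $|\tau|<\pi m/2$. So $K[\psi_0\e^{-\varphi}]-\omega^2$ can be given either sign by a function $\varphi$ with arbitrarily short support.

Fix such an $\Omega$ and an integer $N\ge1$. Choose $\varphi_{N+1},\varphi_N,\dots,\varphi_1$, in this order, so that $K[\psi_0\e^{-\varphi_j}]-\omega^2$ has the sign $(-1)^j$. By continuity, this sign survives if $\psi_0\e^{-\varphi_j}$ is replaced by zero on any set of length less than some $\delta_j>0$. We take the support of each $\varphi_i$ shorter than $\min_{j>i}\delta_j/N$. Let $\varphi_0$ be continuous, zero on the arc and positive elsewhere, and put
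\begin{equation}
\label{sig}
 \sigma=\sum_{j=0}^{N+1}\lambda^{-j}\varphi_j,\qquad\mu_j=\lambda^j\quad(1\le j\le N+1).
\end{equation}
As $\lambda\to\infty$, $\e^{-\mu_j\sigma}$ tends to zero wherever one of $\varphi_1,\dots,\varphi_{j-1}$ is positive, and to $\psi_0\e^{-\varphi_j}$ elsewhere. For a large fixed $\lambda$, the value of $K-\omega^2$ at $\mu_j$ thus has the sign $(-1)^j$.

These $N+1$ strict inequalities persist when $\sigma$ is replaced by a close enough trigonometric polynomial $\hat\sigma$. Additive constants do not affect the data. Take $h=\hat\sigma''$. As $d\to0$ the function $\sigma$ of Sec.~\ref{s2} tends uniformly to $\hat\sigma-\min\hat\sigma$, and $D$ is jointly continuous in $d$ and the data. Hence $(-1)^j(K-\omega^2)\ge1/M$ at $g_j=\Omega^2\mu_j$, for some $M$ and all small $d>0$. Between $g_j$ and $g_{j+1}$ there is a point with $K=\omega^2$, and $\eta<1$ there by Eq.~(\ref{main1}). Equation (\ref{Q0}) now gives the following result.

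\emph{Let $\beta>\omega^2$. For every $\Omega$ above a threshold depending only on $\beta$ and $\omega$, and every $N$, there are a trigonometric polynomial $h$, amplitudes $g_1<\dots<g_{N+1}$ and constants $M,d_0>0$ such that for all $0<d\le d_0$}
\begin{equation}
\label{many}
 Q_0(g_j)\le M\quad(j\le N+1),\qquad\max_{g_j\le g\le g_{j+1}}Q_0>\frac1{d\omega}\quad(j\le N).
\end{equation}

For weak damping there are thus at least $N$ resonances, and the ratio of the peaks to the valleys between them grows without bound as $d\to0$. This is consistent with Sec.~\ref{s3}, where the threshold on $\Omega$ depends on $h$ and $d$. The construction is an existence proof, and the damping it requires may be very small.

\section{Conclusion}

We have analysed vibrational resonance in the classical Morse oscillator without discarding the coupling between the slow and fast motions. For a small signal and a fast force, the response formula of [\ref{r8}] holds for all initial conditions, waveforms and amplitudes $g$, with the error (\ref{unif}). Its three consequences fare differently. The limiting value $\QL$ is exact, and needs neither a weak signal nor a large frequency ratio. The peak value $1/(d\omega)$ is not exact: the sidebands raise it and the second harmonic of the signal lowers it, as given by Eqs.~(\ref{peak0}) and (\ref{corr}b). The resonance is unique for a fixed regular waveform and fixed damping at large $\Omega$, whereas other waveforms and weak damping give arbitrarily many resonances at any large fixed $\Omega$. The conditions of Sec.~\ref{s2} are explicit, while the thresholds of Secs.~\ref{s3} and \ref{s4} have not been evaluated. Finding them, and finding multiple resonance with a waveform of few harmonics, remain open problems.

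\section*{References}
\renewcommand{\labelenumi}{[\theenumi]}
\begin{enumerate}
\item\label{r1}
L~Gammaitoni, P~H\"anggi, P~Jung and F~Marchesoni, \emph{Rev. Mod. Phys.} {\bf 70}, 223 (1998)
\item\label{r2}
P S~Landa and P V E~McClintock, \emph{J. Phys. A: Math. Gen.} {\bf 33}, L433 (2000)
\item\label{r3}
M~Gitterman, \emph{J. Phys. A: Math. Gen.} {\bf 34}, L355 (2001)
\item\label{r4}
I I~Blekhman and P S~Landa, \emph{Int. J. Non-Linear Mech.} {\bf 39}, 421 (2004)
\item\label{r5}
J~Yang, S~Rajasekar and M A F~Sanju\'an, \emph{Vibrational resonance: A review}, arXiv:2403.06997 (2024)
\item\label{r6}
A~Murua and J M~Sanz-Serna, \emph{Appl. Math. Nonlinear Sci.} {\bf 1}, 239 (2016)
\item\label{r7}
A~Besharat and A A~Penin, \emph{Nonlinear dynamics of rapidly driven systems}, arXiv:2605.28996 (2026)
\item\label{r8}
K~Abirami, S~Rajasekar and M A F~Sanjuan, \emph{Vibrational resonance in the Morse oscillator}, arXiv:1304.3988 (2013)
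\item\label{r9}
S~Guruparan \emph{et al}, \emph{Ukr. J. Phys.} {\bf 62}, 51 (2017)
\item\label{r10}
O I~Olusola, O P~Shomotun, U E~Vincent and P V E~McClintock, \emph{Phys. Rev. E} {\bf 101}, 052216 (2020)
\item\label{r11}
S~Varr\'o, S~Hack, G~Paragi, P~F\"oldi, I F~Barna and A~Czirj\'ak, arXiv:2303.04858 (2023)
\item\label{r12}
J A~Sanders, F~Verhulst and J~Murdock, \emph{Averaging methods in nonlinear dynamical systems} (Springer, New York, 2007)
\item\label{r13}
W C~Henneberger, \emph{Phys. Rev. Lett.} {\bf 21}, 838 (1968)
\item\label{r14}
P~Hartman, \emph{Ordinary differential equations} (Wiley, New York, 1964) Chap.~XI
\item\label{r15}
A C~Lazer and P J~McKenna, \emph{Proc. Amer. Math. Soc.} {\bf 110}, 125 (1990)
\item\label{r16}
H~Chen and Y~Li, \emph{Discrete Contin. Dyn. Syst.} {\bf 18}, 793 (2007)
\item\label{r17}
J M~Manley and H E~Rowe, \emph{Proc. IRE} {\bf 44}, 904 (1956)
\item\label{r18}
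A H~Nayfeh and D T~Mook, \emph{Nonlinear oscillations} (Wiley, New York, 1979)
\end{enumerate}

\end{document}
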